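\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{\it Example}

\newcommand{\ind}{\hspace*{5mm}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}

\begin{document}

\title{The general form of the law of the iterated logarithm in game-theoretic probability and for stationary martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Erd\H{o}s--Feller--Kolmogorov--Petrowsky integral test is established for martingales under each of the two classical hypotheses of the law of the iterated logarithm. Under Kolmogorov's bound on the increments, Skeptic can force the test for the log capital of the best constant-proportion strategy in hindsight. Under finite variance alone, the test holds for the self-normalized sums of every stationary ergodic martingale difference sequence.
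\end{abstract}

\section{Background and the main results}

Let $\{X_n\}$ be a martingale difference sequence, and let $\bE_{n-1}$ denote conditional expectation given the past. Put
\[
S_n=\sum_{i=1}^nX_i,\qquad Q_n=\sum_{i=1}^nX_i^2,\qquad A_n=\sum_{i=1}^n\bE_{i-1}X_i^2,
\]
\[
L(t)=\ln\ln\max(t,16),\qquad b(t)=\sqrt{\max(t,16)/L(t)}.
\]
The law of the iterated logarithm (LIL), $\limsup_nS_n/\sqrt{2A_nL(A_n)}=1$ a.s., holds under either of two hypotheses. The first is that $A_n\to\infty$ and $|X_n|\le c_n=o(b(A_n))$ with $c_n$ predictable. The second is that $\{X_n\}$ is stationary and ergodic with finite positive variance. For independent summands these are the theorems of Kolmogorov \cite{Kol} and of Hartman and Wintner \cite{HW}. Both were extended to martingales by Stout \cite{St1,St2}.

The final form of the LIL decides exactly which boundaries are crossed infinitely often. Throughout the paper $\psi$ is a positive non-decreasing function, and
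\[
I(\psi)=\int_1^\infty\psi(t)e^{-\psi(t)^2/2}\,\frac{dt}{t}.
\]

\begin{definition}
A sequence $Z_n$ \emph{satisfies the $\psi$-test with clock $V_n$} if
\[
\limsup_{n\to\infty}\bigl(Z_n-\psi(V_n)^2\bigr)=
\begin{cases}-\infty&\text{if }I(\psi)<\infty,\\+\infty&\text{if }I(\psi)=\infty.\end{cases}
\]
\end{definition}

The first case is the \emph{validity} of the test and the second is its \emph{sharpness}. For $Z_n=(S_n^+)^2/V_n$ the test implies that $S_n>\sqrt{V_n}\,\psi(V_n)$ infinitely often if and only if $I(\psi)=\infty$. This is the Erd\H{o}s--Feller--Kolmogorov--Petrowsky law, proved for coin tossing in \cite{Erd}. In this paper we obtain the test for martingales under each of the two hypotheses above, with no further assumption.

Earlier martingale results need more. The test was studied by Jain, Jogdeo and Stout \cite{JJS}, Einmahl and Mason \cite{EM}, Berkes, H\"ormann and Weber \cite{BHW}, and Sasai, Miyabe and Takemura \cite{SMT}. The largest bound on the increments reached in this line of work is of order $b/L$, a factor $\ln\ln$ below Kolmogorov's. For independent summands, Feller's ``general form'' of the LIL \cite{F43} allows larger increments by correcting the Gaussian exponent with the Cram\'er series. We know of no martingale version of that correction. For i.i.d.\ summands with finite variance, the test can fail with the normalization $\sqrt n$ \cite{F46,Ein}, but it holds with the normalization $\sqrt{Q_n}$; see Griffin and Kuelbs \cite{GK} and Cs\"org\H{o}, Szyszkowicz and Wang \cite{CSW}. Those proofs depend on independence.

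Our first theorem is stated in the game-theoretic probability of Shafer and Vovk \cite{SV}. There the increments $x_n$ are chosen by Reality, and Skeptic \emph{forces} an event if he keeps his capital non-negative and makes it tend to infinity whenever the event fails. We take all forecast means to be zero, form $S_n$ and $Q_n$ from the $x_i$, and put $b_n=b(Q_n)$.

Two known theorems are closest to ours. In the game with quadratic and stronger hedges (UFQSH) of Miyabe and Takemura \cite{MT}, Skeptic trades $x_n$, $x_n^2$ and $h(x_n)$ at coherent prices $0$, $v_n$ and $w_n$, and $A_n=\sum_{i\le n}v_i$. The hedge $h$ is even and $C^2$, $h(0)=h'(0)=h''(0)=0$, and $h''$ is strictly increasing, unbounded and concave on $[0,\infty)$.

\begin{theorem}[\cite{MT}]\label{th:MT}
In UFQSH, Skeptic can force the LIL on the paths where
\begin{equation}\label{eq:MT}
A_n\to\infty\quad\text{and}\quad\sum_n\frac{w_n}{h(b(A_n))}<\infty.
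\end{equation}
\end{theorem}

In the simplified predictably unbounded forecasting game (SPUFG), Forecaster announces $c_n$, Reality must obey $|x_n|\le c_n$, and Skeptic trades only $x_n$.

\begin{theorem}[\cite{SMT}]\label{th:SMT}
In SPUFG, on the paths where $Q_n\to\infty$ and $c_n=O(\sqrt{Q_n}/\psi(Q_n)^3)$, Skeptic can force $S_n<\sqrt{Q_n}\,\psi(Q_n)$ for all large $n$ if $I(\psi)<\infty$, and can force the opposite inequality infinitely often if $I(\psi)=\infty$.
\end{theorem}

We work in a protocol that covers both games. It has no quadratic hedge and no bound on Reality's move. Skeptic can only insure himself against large moves, by buying the option $(|x_n|-u)^+$ at a price $t_n(u)$.

\begin{quote}
{\sc Unbounded Forecasting With Option Hedges} (UFOH)\\
\textbf{Players}: Forecaster, Skeptic, Reality\\
\textbf{Protocol}:\\
\ind $\cK_0:=1$.\\
\ind FOR $n=1,2,\ldots$:\\
\ind\ind Forecaster gives a non-increasing $t_n:(0,\infty)\to[0,\infty]$.\\
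\ind\ind Skeptic chooses $M_n\in\mathbb R$ and a finite measure $\mu_n\ge0$\\
\ind\ind\ind on $(0,\infty)$ with $\int t_n\,d\mu_n<\infty$.\\
\ind\ind Reality chooses $x_n\in\mathbb R$.\\
\ind\ind $\cK_n:=\cK_{n-1}+M_nx_n+\int\bigl((|x_n|-u)^+-t_n(u)\bigr)\mu_n(du)$.
\end{quote}

SPUFG corresponds to $t_n(u)=0$ for $u\ge c_n$ and $t_n(u)=\infty$ otherwise. Our strategies are measurable. Hence the choice $t_n(u)=\bE_{n-1}(|X_n|-u)^+$ turns each forcing statement below into an almost sure statement about an arbitrary martingale.

The statistic for which the test holds is
\[
R_n=\sup\Bigl\{\sum_{i=1}^n\ln(1+\lambda x_i)\ :\ \lambda\ge0,\ 1+\lambda x_i>0\text{ for all }i\le n\Bigr\}.
\]
It is the log capital of the best constant-proportion strategy in hindsight. It is also the one-sided empirical log-likelihood ratio of Owen \cite{Owen}.

\begin{theorem}\label{th:main}
In UFOH, Skeptic can force $2R_n$ to satisfy the $\psi$-test with clock $Q_n$ on the paths where
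\begin{equation}\label{eq:cond}
Q_n\to\infty,\qquad |x_n|\le\frac{b_n}{200}\ \text{ for large }n,\qquad\sum_{i=1}^nt_i\Bigl(\frac{b_n}{200}\Bigr)=O(b_n).
\end{equation}
\end{theorem}

In SPUFG, condition \eqref{eq:cond} holds as soon as $Q_n\to\infty$ and $c_n\le b_n/200$ for large $n$. This is weaker than Kolmogorov's condition $c_n=o(b_n)$. The theorem is false with $4b_n$ in place of $b_n/200$, and it is false if $O(b_n)$ is multiplied by any iterated logarithm (Examples \ref{ex:const} and \ref{ex:price}).

Expanding $R_n$ gives statements about $S_n$. Let $Q_{j,n}=\sum_{i\le n}x_i^j$.

\begin{corollary}\label{cor:sn}
In UFOH, Skeptic can force the following on the paths satisfying \eqref{eq:cond}.
\begin{enumerate}
\item[(i)] If $x_n=o(b_n)$, then $\limsup_nS_n/\sqrt{2Q_nL(Q_n)}=1$.
\item[(ii)] If $Q_{4,n}=O(b_n^4)$, then the $\psi$-test with clock $Q_n$ is satisfied by
\[
\frac{(S_n^+)^2}{Q_n}+\frac23\Bigl(\frac{S_n^+}{Q_n}\Bigr)^3Q_{3,n}.
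\]
\item[(iii)] If $Q_{4,n}=O(b_n^4)$ and $Q_{3,n}=O(b_n^3)$, then it is satisfied by $(S_n^+)^2/Q_n$.
\end{enumerate}
\end{corollary}

For $\psi$ of order $\sqrt L$, which is the critical range, (iii) contains Theorem \ref{th:SMT}. The cubic term in (ii) cannot be dropped (Example \ref{ex:skew}). The next corollary strengthens the conclusion of Theorem \ref{th:MT} without changing its hypothesis.

\begin{corollary}\label{cor:MT}
In UFQSH, Skeptic can force $(S_n^+)^2/A_n$ to satisfy the $\psi$-test with clock $A_n$ on the paths satisfying \eqref{eq:MT}.
\end{corollary}

The proof of Theorem \ref{th:main} also gives a martingale counterpart of Feller's general form.

\begin{theorem}\label{th:cramer}
Let $\{X_n\}$ be martingale differences with $|X_n|\le c_n$, where $c_n$ is predictable, and let
\[
R_n^*=\sup_{\lambda\ge0}\Bigl(\lambda S_n-\sum_{i=1}^n\ln\bE_{i-1}e^{\lambda X_i}\Bigr).
\]
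Almost surely on the event that $A_n\to\infty$ and $c_n\le b(A_n)/200$ for large $n$, the sequence $2R_n^*$ satisfies the $\psi$-test with clock $A_n$.
\end{theorem}

Our second main theorem concerns the Hartman--Wintner hypothesis. Here the increments may exceed every multiple of $b_n$ infinitely often, so Theorem \ref{th:main} does not apply.

\begin{theorem}\label{th:stat}
Let $\{X_n\}$ be a stationary ergodic martingale difference sequence with $0<\bE X_1^2<\infty$. Almost surely, $(S_n^+)^2/Q_n$ satisfies the $\psi$-test with clock $n$, and also with clock $Q_n$. In particular,
\[
\bP\bigl(S_n>\sqrt{Q_n}\,\psi(n)\text{ i.o.}\bigr)=
\begin{cases}0&\text{if }I(\psi)<\infty,\\1&\text{if }I(\psi)=\infty.\end{cases}
\]
\end{theorem}

Several ideas in the proofs have earlier sources. Validity comes from the method of mixtures of Robbins and Siegmund \cite{RS}. Uniform mixtures of constant-proportion strategies are used in \cite{SMT}, and selling capital processes in cycles goes back to \cite[Chapter 5]{SV}; see also \cite{MT}. Agrawal and Ramdas \cite{AR} compare mixtures with the best bet in hindsight on bounded data and obtain the upper half of the LIL. Balsubramani \cite{Bal} relates $I(\psi)$ to the total mass of a mixing prior.

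The sharpness proofs in \cite{SV,MT,SMT} offset the sold process by bought ones and compute the cancellation from a quadratic approximation of the log capital. The error of that approximation is what restricts $c_n$ in Theorem \ref{th:SMT}. In our proof Skeptic only sells, and he needs the curvature of the log capital only up to a constant factor. Theorem \ref{th:stat} needs one more step, which shows that truncation errors rarely coincide with boundary crossings.

\section{Facts and proofs}

Sections \ref{sec:red}--\ref{sec:lower} prove Theorem \ref{th:main}. Section \ref{sec:cor} derives the corollaries and Theorem \ref{th:cramer}, Section \ref{sec:ex} contains the examples, and Section \ref{sec:stat} proves Theorem \ref{th:stat}. The letters $c$ and $C$ denote positive constants that may change from line to line. In pathwise statements they may depend on the path.

We use two facts from \cite[Section 3.2]{SV}: to force an event it suffices to make the capital unbounded outside it, and countably many events can be forced simultaneously. For the second fact, start the $j$-th strategy after round $j$, scaled so that it risks at most $2^{-j}$. Then only finitely many strategies are active in each round.

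\subsection{Consequences of the monotonicity of the boundary}\label{sec:red}

Convergence of $I(\psi)$ is not affected by replacing $\psi(t)$ with $\psi(2^jt)$. By monotonicity we may therefore replace a clock $V_n\to\infty$ by any $V_n'\asymp V_n$. Adding a bounded sequence to $Z_n$ does not affect the test either. Put $\varphi=\psi^2/2$. The next reduction is standard.

\begin{lemma}\label{lem:red}
It suffices to prove the $\psi$-test when
\begin{equation}\label{eq:range}
L(t)/2\le\varphi(t)\le2L(t)\quad\text{for large }t.
\end{equation}
\end{lemma}

\begin{proof}
The function $se^{-s^2/2}$ decreases for $s\ge1$. If $I(\psi)<\infty$, then $\psi\to\infty$ and $\psi(t)e^{-\varphi(t)}\ln t=O(1)$, so $\varphi\ge L-O(1)$. Thus $\min(\varphi,2L)$ satisfies \eqref{eq:range} and has a finite integral. Validity for it implies validity for $\varphi$.

Let $I(\psi)=\infty$ and $\varphi_1=\max(\varphi,L/2)$. If $\varphi_1$ had a finite integral, then $\varphi_1\ge L-O(1)$, and so $\varphi_1(t)=\varphi(t)$ for large $t$, a contradiction. Hence $\varphi_2=\min(\varphi_1,2L)$ has an infinite integral. Sharpness for $\varphi_2$ gives a subsequence along which $Z_n/2-\varphi_2(V_n)\to\infty$. Validity for $2L$ shows that eventually $\varphi_2(V_n)=\varphi_1(V_n)\ge\varphi(V_n)$ along it.
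\end{proof}

We assume \eqref{eq:range} in the proofs of the theorems. For $k\ge2$ define $q_k$ by $b(q_k)=2^k$, and put
\[
p_k=\sqrt{\varphi(q_k)}\,e^{-\varphi(q_k)},\qquad J_k=[2^{-k-1},2^{-k}].
\]
Set $p_k=0$ for $k<2$. We have $q_k\sim4^k\ln k$ and $L(q_k)=\ln k+O(1)$. Therefore
\begin{equation}\label{eq:pk}
\sum_kp_k<\infty\iff I(\psi)<\infty,\qquad\text{and}\qquad p_k\le k^{-1/3}\text{ for large }k.
\end{equation}

\subsection{A family of accounts}

A process is a \emph{supermartingale} if Skeptic has a strategy whose gain in every round is at least the increment of the process. It is a \emph{submartingale} if its negative is a supermartingale. On a probability space we give these words their usual meaning and read ``Skeptic can force'' as ``almost surely''. Propositions \ref{pr:upper} and \ref{pr:lower} hold in both readings, with the same proofs.

\begin{definition}\label{def:acc}
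Processes $Y^k_n$ and $T^k_n$, $k\ge2$, form a \emph{family of accounts} if:
\begin{enumerate}
\item[(i)] $Y^k_0=1$, $0<Y^k_n\le2Y^k_{n-1}$, and $Y^k_n\to1$ as $k\to\infty$ for fixed $n$;
\item[(ii)] $T^k_0=0$, and $T^k_n\in[0,\infty]$ is non-decreasing in $n$ and known before Skeptic's $n$-th move;
\item[(iii)] $\sum_k\pi_ke^{-T^k_n}Y^k_n$ is a supermartingale for every summable sequence $\pi_k\ge0$, and $e^{T^k_n}Y^k_n$ is a submartingale as long as $T^k_n<\infty$.
\end{enumerate}
\end{definition}

In UFOH, let $x^{(k)}$ be the point of $[-2^{k-1},2^{k-1}]$ nearest to $x$, and put
\begin{equation}\label{eq:Y}
Y^k_n=2^{k+1}\int_{J_k}\prod_{i=1}^n\bigl(1+\lambda x_i^{(k)}\bigr)\,d\lambda,\qquad T^k_n=2^{1-k}\sum_{i=1}^nt_i(2^{k-1}).
\end{equation}

\begin{lemma}\label{lem:acc}
The processes \eqref{eq:Y} form a family of accounts.
\end{lemma}

\begin{proof}
Each factor lies in $[1/2,3/2]$, so (i) and (ii) are clear. We have $Y^k_n=Y^k_{n-1}+\alpha x_n^{(k)}$, where $\alpha\in(0,2^{-k}Y^k_{n-1}]$ is known before round $n$. Put $u=2^{k-1}$ and $\tau=2^{1-k}t_n(u)$, so that $\alpha t_n(u)\le\tau Y^k_{n-1}/2$. Suppose $\tau<\infty$. Since $|x_n-x_n^{(k)}|=(|x_n|-u)^+$,
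\[
\pm Y^k_n\le(\pm1+\tau/2)Y^k_{n-1}+\Bigl[\pm\alpha x_n+\alpha\bigl((|x_n|-u)^+-t_n(u)\bigr)\Bigr].
\]
The bracket is the gain of a legal move.

With the upper sign, $e^{-\tau}(1+\tau/2)\le1$ shows that $e^{-T^k}Y^k$ is a supermartingale. If $\tau=\infty$, this process drops to zero and no trading is needed. The positions and their cost in round $n$ are at most $2^n$, uniformly in $k$, so summable mixtures are legal.

With the lower sign, $e^\tau(1-\tau/2)\ge1$ gives the submartingale property when $\tau\le1$. If $\tau>1$, then $e^\tau Y^k_n\ge(e/2)Y^k_{n-1}\ge Y^k_{n-1}$ without trading.
\end{proof}

Given a non-decreasing clock $V_n$, known at the end of round $n$, we close the $k$-th account at
\[
\sigma_k=\min\{n: b(V_n)\ge90\cdot2^k\},\qquad\text{and put}\qquad Y^k_*=\sup_{n\le\sigma_k}Y^k_n.
\]
Until the end of Section \ref{sec:lower} we write $b_n=b(V_n)$ and $L_n=L(V_n)$. In Theorem \ref{th:main} the clock is $V_n=Q_n$.

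\subsection{Approximations}

This subsection is deterministic. Call a sequence of pairs $(V_n,\ell_n)$ \emph{regular} if:
\begin{itemize}
\item $V_n$ is non-decreasing, $V_n\to\infty$ and $V_n/V_{n-1}\to1$;
\item $\ell_n:[0,\infty)\to[-\infty,\infty)$ is concave, $\ell_n(0)=0$, and $\ell_n'(0)$ is finite;
\item for large $n$, $\ell_n$ is $C^2$ on $[0,100/b_n]$, with $V_n/4\le-\ell_n''\le4V_n$ there.
\end{itemize}
For a regular sequence and large $k$, the inequality $n\le\sigma_k$ implies
\begin{equation}\label{eq:open}
b_n\le100\cdot2^k,\qquad V_n\le q_{k+7},\qquad L_n\le2\ln k.
\end{equation}

\begin{lemma}\label{lem:laplace}
Let $(V_n,\ell_n)$ be regular. Put $R_n=\sup_\lambda\ell_n(\lambda)$, $Y^k_n=2^{k+1}\int_{J_k}e^{\ell_n(\lambda)}d\lambda$ and $\Theta=\limsup_n(R_n-\varphi(V_n))$.
\begin{enumerate}
\item[(i)] If $\Theta>-\infty$, then $\limsup_kp_{k-6}Y^k_*>0$.
\item[(ii)] If $\Theta<\infty$, then $\ell_n'(0)\le5b_nL_n$ for large $n$, and the following hold with $\pi_k=p_{k+7}$:
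\begin{enumerate}
\item[(a)] $\limsup_k\pi_kY^k_*<\infty$;
\item[(b)] $Y^k_{\sigma_k}\to0$;
\item[(c)] for some $C\ge1$, $\ln Y^k_n\le C2^{-k}b_n\ln k$ for all large $k$ and all $n\le\sigma_k$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
For large $n$ put $f(r)=\ell_n(r/b_n)/L_n$, $s=f'(0)$ and $r_k=2^{-k}b_n$. Then $Y^k_n$ is the mean of $e^{L_nf}$ over $[r_k/2,r_k]$. On $[0,100]$ we have $-4\le f''\le-1/4$, and hence
\begin{equation}\label{eq:f}
sr-2r^2\le f(r)\le sr-r^2/8.
\end{equation}

(i) Take a large $n$ with $R_n\ge\varphi(V_n)-C\ge L_n/4$. If $s\ge10$, then $f\ge8$ on $[1,4]$. Choosing $k$ with $r_k\in[2,4)$, we get $Y^k_n\ge e^{8L_n}\ge e^{\varphi(V_n)}$.

If $s<10$, then $f'(40)<0$, so $f$ attains its global maximum at some $\hat r<40$. From $1/4\le f(\hat r)\le10\hat r$ we get $\hat r\ge1/40$. Choose $k$ with $\hat r\in[r_k/2,r_k]$. This interval contains a subinterval of length $L_n^{-1/2}$ with endpoint $\hat r$, and $L_nf\ge R_n-2$ on that subinterval.

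In both cases $1/40\le r_k\le80$ and $Y^k_n\ge cL_n^{-1/2}e^{\varphi(V_n)}$. It follows that $n<\sigma_k$, $V_n\ge q_{k-6}$ and $\varphi(q_{k-6})\ge cL_n$. Therefore $p_{k-6}Y^k_n\ge c$. There are infinitely many such $n$, and $k$ tends to infinity with $n$.

(ii) For large $n$ we have $R_n\le3L_n$. Thus $f(1)\le3$, and \eqref{eq:f} gives $s\le5$, that is, $\ell_n'(0)\le5b_nL_n$. Consequently $\ell_n'(0)\le Cb_nL_n$ for every $n$. Since $\ell_n(\lambda)\le\lambda\ell_n'(0)$, (c) follows from \eqref{eq:open}.

At $n=\sigma_k$ we have $[r_k/2,r_k]\subset[45,100]$, where $f(r)\le5r-r^2/8<-1$. This proves (b).

For (a), let $k$ be large and $n\le\sigma_k$, and let $C$ be the constant in (c). If $Cr_k\le1/4$, then $Y^k_n\le k^{1/4}$, and \eqref{eq:pk} gives $\pi_kY^k_n\le1$. Otherwise $r_k$ is bounded below, so $n$ is large and $L_n\ge(\ln k)/2$. If $\hat r$ maximizes $f$ on $[0,100]$, then $f(r)\le f(\hat r)-(r-\hat r)^2/8$ there. Integrating and using \eqref{eq:open},
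\[
Y^k_n\le\frac{Ce^{R_n}}{\sqrt{L_n}}\le\frac{Ce^{\varphi(q_{k+7})}}{\sqrt{\ln k}}\le\frac{C}{p_{k+7}}.\qedhere
\]
\end{proof}

Let $\Omega_0$ be the set of paths on which $V_n\to\infty$ and $\limsup_kT^k_{\sigma_k}<\infty$.

\begin{lemma}\label{lem:path}
Consider a path of UFOH satisfying \eqref{eq:cond}. Put $V_n=Q_n$ and $\ell_n(\lambda)=\sum_{i\le n}\ln(1+\lambda x_i)$, with the value $-\infty$ outside its domain. Then $(V_n,\ell_n)$ is regular and the path lies in $\Omega_0$. For large $k$ and $n\le\sigma_k$, the quantity $Y^k_n$ of Lemma \ref{lem:laplace} equals that of \eqref{eq:Y}.
\end{lemma}

\begin{proof}
Since $x_n^2=o(Q_n)$, we have $Q_n/Q_{n-1}\to1$. Since $b_n$ increases to infinity, $\max_{i\le n}|x_i|\le b_n/200$ for large $n$. Then $|\lambda x_i|\le1/2$ for $\lambda\le100/b_n$, and
\[
-\ell_n''(\lambda)=\sum_{i\le n}\frac{x_i^2}{(1+\lambda x_i)^2}\in\Bigl[\frac49Q_n,\ 4Q_n\Bigr].
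\]
By \eqref{eq:open}, $b_{\sigma_k}/200\le2^{k-1}$ for large $k$. Hence $x_i^{(k)}=x_i$ for $i\le\sigma_k$, and
\[
T^k_{\sigma_k}\le2^{1-k}\sum_{i\le\sigma_k}t_i(b_{\sigma_k}/200)=O(2^{-k}b_{\sigma_k})=O(1).\qedhere
\]
\end{proof}

\subsection{Upper bound (validity)}

\begin{proposition}\label{pr:upper}
For a family of accounts and a summable sequence $\pi_k\ge0$, Skeptic can force $\pi_kY^k_*\to0$ on $\Omega_0$.
\end{proposition}

\begin{proof}
Choose $a_k\to\infty$ with $\sum_ka_k\pi_k<\infty$. Skeptic can force the non-negative supermartingale $\sum_ka_k\pi_ke^{-T^k_n}Y^k_n$ to be bounded. On $\Omega_0$ this gives $a_k\pi_kY^k_*=O(1)$.
\end{proof}

If $I(\psi)<\infty$, take $\pi_k=p_{k-6}$. By Lemma \ref{lem:path} and Lemma \ref{lem:laplace}(i), Skeptic forces $\Theta=-\infty$ on the paths satisfying \eqref{eq:cond}. This is the validity in Theorem \ref{th:main}.

\subsection{Lower bound (sharpness)}\label{sec:lower}

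\begin{proposition}\label{pr:lower}
Consider a family of accounts and numbers $\pi_k\ge0$ with $\sum_k\pi_k=\infty$ and $\pi_k\le k^{-1/4}$ for large $k$. Skeptic can force that, on $\Omega_0$, at least one of the properties (a), (b), (c) in Lemma \ref{lem:laplace} fails.
\end{proposition}

If $I(\psi)=\infty$, take $\pi_k=p_{k+7}$. By Lemma \ref{lem:path} and Lemma \ref{lem:laplace}(ii), Skeptic forces $\Theta=\infty$ on the paths satisfying \eqref{eq:cond}. So the proposition completes the proof of Theorem \ref{th:main}.

To prove it, multiply $\pi_k$ by factors in $(0,1]$ that tend to zero slowly enough to keep the series divergent. It then suffices to make Skeptic's capital unbounded on the paths in $\Omega_0$ that satisfy (b), (c) and
\begin{equation}\label{eq:a0}
\pi_kY^k_*\to0.
\end{equation}

\subsubsection{A bound for many accounts at once}

\begin{lemma}\label{lem:sum}
On a path in $\Omega_0$ satisfying (b), (c) and \eqref{eq:a0},
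\[
\lim_{m\to\infty}\ \sup_n\sum_{k\ge m}\pi_k\bigl(Y^k_{n\wedge\sigma_k}-e\bigr)^+=0.
\]
\end{lemma}

\begin{proof}
Fix $n$ and a large $m$. By (b), the indices with $\sigma_k\le n$ contribute nothing. For the others put $\rho_k=C2^{-k}b_n$, with $C$ as in (c). Then $\rho_k<90C$ and $Y^k_n\le k^{\rho_k}$.

At most $1+\log_2(720C)$ indices have $\rho_k\ge1/8$, and each contributes at most $\sup_{k\ge m}\pi_kY^k_*$. The indices with $\rho_k\ln k\le1$ contribute nothing.

Each remaining index satisfies $1/\ln k<\rho_k<1/8$ and contributes at most $k^{-1/8}$. If $j$ is the smallest of them, then all of them satisfy $2^{k-j}=\rho_j/\rho_k<\ln k$. So there are $O(\ln\ln j)$ of them, and their total is $O(j^{-1/8}\ln\ln j)$ with $j\ge m$. These bounds are uniform in $n$.
\end{proof}

\subsubsection{Strategy forcing the lower bound}

Fix an integer $B\ge1$ and put $p=e^{-B}/30$. Skeptic plays in cycles. Suppose that the $j$-th cycle starts at the end of round $s$, with capital $K>0$.

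\begin{quote}
Choose a finite set $\Delta$ of indices $k\ge j$ such that $p\le\sum_{k\in\Delta}\pi_k\le2p$, and such that $s<\sigma_k$ and $Y^k_s\ge1/2$ for all $k\in\Delta$. Sell $K$ units of
\[
\cN_n=\sum_{k\in\Delta}\pi_k\exp\bigl(T^k_{n\wedge\sigma_k}\bigr)Y^k_{n\wedge\sigma_k},
\]
that is, play so as to gain at least $K(\cN_{n-1}-\cN_n)$ in round $n$. End the cycle when all $\sigma_k$, $k\in\Delta$, have been reached. Abandon it before round $n$ if
\[
\max_{k\in\Delta}T^k_{n\wedge\sigma_k}>B\quad\text{or}\quad\sum_{k\in\Delta}\pi_kY^k_{(n-1)\wedge\sigma_k}>\frac{e^{-B}}4 .
\]
In either case, sit out one round and start the next cycle.
\end{quote}

The set $\Delta$ exists because $\pi_k\to0$, $\sum_k\pi_k=\infty$ and $Y^k_s\to1$. Both conditions for abandoning are known before Skeptic's $n$-th move. In every round that he plays, $\cN_n\le e^B\cdot2\cdot e^{-B}/4=1/2$. Thus his capital stays at least $K/2$ during the cycle, and it is positive on every path.

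Now take a path in $\Omega_0$ that satisfies (b), (c), \eqref{eq:a0} and $\limsup_kT^k_{\sigma_k}<B$. Every cycle ends, since every $\sigma_k$ is finite. By Lemma \ref{lem:sum}, for large $j$ and all $n$,
\[
\sum_{k\in\Delta}\pi_kY^k_{n\wedge\sigma_k}\le2ep+o(1)<e^{-B}/4.
\]
Hence only finitely many cycles are abandoned. In a late cycle $\cN_s\ge p/2$, while by (b) the final value of $\cN$ is at most $2pe^B\max_{k\in\Delta}Y^k_{\sigma_k}\le p/4$. Each late cycle therefore multiplies the capital by at least $1+p/4$, and the capital is unbounded. Combining the strategies for $B=1,2,\ldots$ proves Proposition \ref{pr:lower}.\qed

\subsection{Proofs of the corollaries and of Theorem \ref{th:cramer}}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:sn}]
Write $L_n=L(Q_n)$. By Theorem \ref{th:main} with $\psi^2=2L$ and with $\psi^2=2L+4\ln L$, Skeptic can force $\limsup_nR_n/L_n=1$. We claim that on a path with $|x_n|\le b_n/200$, $Q_n\to\infty$ and $R_n\le3L_n$ for large $n$,
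\begin{equation}\label{eq:exp}
2R_n=\frac{(S_n^+)^2}{Q_n}+\frac23\lambda_0^3Q_{3,n}+O\Bigl(\frac{Q_{4,n}}{b_n^4}\Bigr),\qquad\lambda_0:=\frac{S_n^+}{Q_n}\le\frac5{b_n}.
\end{equation}

If $S_n\le0$, then $R_n=0$ and there is nothing to prove. Let $S_n>0$. By \eqref{eq:f}, we have $S_n\le5b_nL_n$, and $R_n$ is the maximum of $\ell_n$ on $[0,100/b_n]$. Uniformly on this interval,
\[
\ell_n(\lambda)=\frac{S_n^2}{2Q_n}-\frac{Q_n}2(\lambda-\lambda_0)^2+\frac{\lambda^3}3Q_{3,n}+O\Bigl(\frac{Q_{4,n}}{b_n^4}\Bigr).
\]
Taking $\lambda=\lambda_0$ gives the lower bound in \eqref{eq:exp}. The upper bound follows from $Q_{3,n}^2\le Q_nQ_{4,n}$, which gives
\[
\frac{|\lambda^3-\lambda_0^3|}3|Q_{3,n}|\le\frac C{b_n^2}|\lambda-\lambda_0|\sqrt{Q_nQ_{4,n}}\le\frac{Q_n}2(\lambda-\lambda_0)^2+\frac{CQ_{4,n}}{b_n^4}.
\]

Parts (ii) and (iii) are now immediate. If $x_n=o(b_n)$, the last two terms in \eqref{eq:exp} are $o(L_n)$, which proves (i).
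\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:MT}]
We use two facts from \cite[Propositions 2.1 and 2.3]{MT}. For $y\ge0$,
\[
\min(y^2,y^3)h(x)\le h(yx)\le\max(y^2,y^3)h(x),
\]
and coherence implies $h(\sqrt{v_n})\le w_n$. The first fact gives $(|x|-u)^+\le uh(x)/h(u)$. Our strategies only use options with $u\ge2$, where $u/h(u)$ is bounded. So Skeptic can run them in UFQSH with $t_n(u)=uw_n/h(u)$, and his gains are at least as large.

Put $\beta_n=b(A_n)$, which is known before Skeptic's $n$-th move, and let
\[
\epsilon_n=\frac{w_n}{h(\beta_n)},\quad\eta_n=\frac{h(x_n)}{h(\beta_n)},\quad y_n=\frac{|x_n|}{\beta_n},\quad z_n=\frac{\sqrt{v_n}}{\beta_n},\quad d_n=y_n^2-z_n^2.
\]
The three products
\[
\prod_{i\le n}\frac{1+\eta_i}{1+\epsilon_i},\qquad\prod_{i\le n,\ z_i\le1}\frac{1\pm d_i/2+\eta_i}{1+\epsilon_i}
\]
are capital processes. They are positive because $y_i^2\le1+\eta_i$. Hence Skeptic can force them to be bounded.

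Assume \eqref{eq:MT}, so that $\sum\epsilon_n<\infty$. The first product gives $\sum\eta_n<\infty$. Since $\eta_n\ge\min(y_n^2,y_n^3)$ and $\epsilon_n\ge\min(z_n^2,z_n^3)$, the series $\sum y_n^3$, $\sum z_n^3$ and $\sum d_n^2$ converge. Taking logarithms of the other two products, we see that the partial sums of $\sum d_n$ are bounded. Summation by parts gives
\[
Q_n-A_n=\sum_{i\le n}\beta_i^2d_i=O(\beta_n^2).
\]
Thus $Q_n\sim A_n$ and $b_n\sim\beta_n$. It follows that $x_n=o(b_n)$, $Q_{3,n}=O(b_n^3)$ and $Q_{4,n}=O(b_n^4)$. Also $\sum_{i\le n}w_i=O(h(\beta_n))$, which gives the last condition in \eqref{eq:cond}.

By Corollary \ref{cor:sn}, Skeptic can force $(S_n^+)^2/Q_n$ to satisfy the test and to be $O(L(Q_n))$. It then differs from $(S_n^+)^2/A_n$ by $O(1)$. Finally we change the clock from $Q_n$ to $A_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cramer}]
Take $V_n=A_n$, $T^k_n=0$ and
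\[
Y^k_n=2^{k+1}\int_{J_k}\ \prod_{i\le n,\ c_i\le2^{k-1}}\frac{e^{\lambda X_i}}{\bE_{i-1}e^{\lambda X_i}}\,d\lambda .
\]
These are martingales and each factor is at most $e^{1/2}$, so they form a family of accounts.

Let $\ell_n(\lambda)$ be the expression maximized in $R_n^*$. Then $-\ell_n''(\lambda)$ is the sum of the variances of the exponentially tilted conditional laws of the $X_i$. If $\lambda c_i\le1/2$, the tilted law has a density in $[e^{-1},e^{1/2}]$ with respect to the original one. Its variance then lies between $\frac14\bE_{i-1}X_i^2$ and $4\bE_{i-1}X_i^2$.

On the event in the theorem, $A_n-A_{n-1}\le c_n^2=o(A_n)$, so $(A_n,\ell_n)$ is regular. For large $k$, no factor with $i\le\sigma_k$ is omitted from $Y^k$. Lemma \ref{lem:laplace} and Propositions \ref{pr:upper} and \ref{pr:lower} finish the proof as before.
\end{proof}

\subsection{Examples}\label{sec:ex}

All three examples are sequences of independent centered variables, priced by their expectations. We write $\ln_j$ for the $j$-fold iterated logarithm and $L_n=L(Q_n)$.

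\begin{example}\label{ex:const}\rm
The number $1/200$ in \eqref{eq:cond} cannot be replaced by $4$. Let $X_n=\pm a_n$ with fair signs, where $a_n=4b(Q_{n-1})$ is deterministic. Then $L_n\sim\ln n$ and $\ln(a_{n+1}/a_n)\sim8/\ln n$.

By the Borel--Cantelli lemma on disjoint blocks, almost surely there are infinitely many $n$ such that the $m=\lfloor\ln n\rfloor$ signs after time $n$ are all positive. Take $\lambda=1/(2a_n)$. The first $n$ terms of $\ell_{n+m}(\lambda)$ add up to at least $-\sum_{i\le n}a_i/a_n\ge-(1/8+o(1))\ln n$. The other terms add up to at least
\[
\sum_{j=1}^m\ln\frac{a_{n+j}}{2a_n}=(4-\ln2+o(1))\ln n.
\]
So $R_n>3L_n$ infinitely often, and validity fails for $\psi^2=4L$.
\end{example}

\begin{example}\label{ex:price}\rm
For $j\ge3$, the bound $O(b_n)$ in \eqref{eq:cond} cannot be replaced by $O(b_n\ln_jQ_n)$. Choose $d_n\in[0,1]$ with $d_n=O(n^{-1/4})$ and $\sum_{i\le n}d_i=b(n)\ln_jn+O(1)$. Let $X_n$ equal $d_n\pm1$, with a fair sign, with probability $1-2^{-n}$. Otherwise let $X_n$ be the constant that makes the mean zero. Then $t_n(u)\le d_n$ for $u\ge2$. Almost surely the exceptional value occurs finitely often, and $Q_n=n+O(\sqrt n)$.

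Let $\psi_0^2=2\ln_2+3\ln_3+2\sum_{i=4}^j\ln_i$ and $\psi^2=\psi_0^2+\ln_j$ for large arguments. Then $I(\psi_0)=\infty$ and $I(\psi)<\infty$. The sum of the signs exceeds $\sqrt n\,\psi_0(n)$ infinitely often, so $(S_n^+)^2/Q_n\ge\psi_0(n)^2+2\ln_jn$ infinitely often. By \eqref{eq:exp}, validity fails for $\psi$.
\end{example}

\begin{example}\label{ex:skew}\rm
The statistic $2R_n$ cannot be replaced by $(S_n^+)^2/Q_n$, even under Kolmogorov's condition. Let $c_n=\sqrt n/L(n)$. Let $X_n=c_n$ with probability $1/(1+c_n^2)$, and $X_n=-1/c_n$ otherwise.

The number of positive values in $(2^j,2^{j+1}]$ has mean of order $(\ln j)^2$. By Chernoff's bound, almost surely it is of this order for all large $j$. Hence $Q_n\asymp n$, $Q_{3,n}\asymp nc_n$ and $Q_{4,n}=O(b_n^4)$. Whenever $(S_n^+)^2/Q_n\ge L_n$, the cubic term in Corollary \ref{cor:sn}(ii) is at least $c\sqrt{L_n}$. Validity for $\psi^2=2L+4\ln L$ then gives $(S_n^+)^2/Q_n\le2L_n-c\sqrt{L_n}$ for large $n$, although $I(\sqrt{2L})=\infty$.
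\end{example}

\subsection{Stationary martingales}\label{sec:stat}

We now prove Theorem \ref{th:stat}. Extend the sequence to a stationary ergodic martingale difference sequence indexed by $\mathbb Z$, with its natural filtration, and assume $\bE X_0^2=1$. By the ergodic theorem $Q_n\sim n$, so it suffices to use the clock $V_n=n$. In this subsection $b_n=b(n)$ and $L_n=L(n)$. The times $\sigma_k\asymp4^k\ln k$ are deterministic.

Almost surely the functions $\ell_n(\lambda)=\lambda S_n-\lambda^2Q_n/2$ form a regular sequence with this clock. We write $U^k_n$ for the corresponding means in Lemma \ref{lem:laplace}, and
\[
\Theta=\limsup_n\Bigl(\frac{(S_n^+)^2}{2Q_n}-\varphi(n)\Bigr).
\]
Deleting $X_1$ changes $(S_n^+)^2/Q_n$ by $O(n^{-1/2})(1+(S_n^+)^2/Q_n)$. Since $\varphi$ is non-decreasing and $\varphi=O(L)$, the shift does not decrease $\Theta$. The shift preserves the law of $\Theta$, so $\Theta$ is almost surely invariant, and hence constant. It is therefore enough to determine $\Theta$ on an event of positive probability.

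Fix $\delta>0$ such that the event $\{|X_i|\ge\delta,\ \bE_{i-1}X_i^2\le1/\delta\}$ has positive probability, and call $i$ \emph{marked} when this event occurs. We shall determine $\Theta$ on the event that $0$ is marked. Constants in estimates of expectations depend only on the law of the sequence and on $\delta$.

\subsubsection{Truncation}

We suppress the dependence on $k$ in the following notation. Let $\bar X_i$ be the point of $[-2^{k-2},2^{k-2}]$ nearest to $X_i$, and put $\xi_i=\bar X_i-\bE_{i-1}\bar X_i$. Then $|\lambda\xi_i|\le1/2$ for $0\le\lambda\le2^{-k}$. For a starting time $o$, put
\[
Y_{o,n}=2^{k+1}\int_{J_k}\prod_{o<i\le n}(1+\lambda\xi_i)\,d\lambda,\qquad G_o=\ln\sup_{n\ge o}Y_{o,n}.
\]
The martingales $Y^k_n=Y_{0,n}$, with $T^k_n=0$, form a family of accounts. By Ville's inequality, $G_o>a$ has conditional probability at most $e^{-a}$ given the past up to $o$. This remains true when $o$ is a stopping time.

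Let $g(y)=\min(|y|,|y|^3)$, and put
\[
\gamma_i=g(2^{-k}X_i)+\bE_{i-1}g(2^{-k}X_i),\qquad m_k=4^k\,\bE\gamma_0.
\]
Since $\sum_k\min(2^k|x|,2^{-k}|x|^3)\le4x^2$, finite variance gives
\begin{equation}\label{eq:mk}
\sum_km_k<\infty.
\end{equation}

\begin{lemma}\label{lem:trunc}
For $\lambda\in J_k$, the difference $\lambda X_i-\lambda^2X_i^2/2-\ln(1+\lambda\xi_i)$ is at most $36\gamma_i$. If $\gamma_i\le1$, it is also at least $-36\gamma_i$.
\end{lemma}

\begin{proof}
Put $y=\lambda X_i$, $z=\lambda\xi_i$ and $\theta(y)=y-y^2/2$. We have $\bE_{i-1}\bar X_i=\bE_{i-1}(\bar X_i-X_i)$ and $(|w|-1/4)^+\le16g(w)$. Hence $|y-z|\le16\gamma_i$. Since $|\lambda\bar X_i|^3\le g(2^{-k}X_i)$, we also have
\[
|\theta(z)-\ln(1+z)|\le|z|^3\le4\gamma_i.
\]
Concavity gives $\theta(y)-\theta(z)\le\theta'(z)(y-z)\le2|y-z|$, which proves the first claim. If $\gamma_i\le1$, then $|y|\le1$, so $|\theta(y)-\theta(z)|\le2|y-z|$.
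\end{proof}

Over the lifetime of the $k$-th account, the expected total error is of order $m_k\ln k$, which need not be summable. We remove the factor $\ln k$ by averaging over the starting time. The next lemma shows that, among $\sigma_k$ consecutive starting times, those that lead to a crossing essentially number $O(4^k)$.

\subsubsection{Counting the starting times}

Put $N=\sigma_k$. Let $H(a)$ be the number of marked $o\in\{1,\ldots,N\}$ with $G_o>a$.

\begin{lemma}\label{lem:count}
There are $c_0,C>0$ such that, for all large $k$, all $a>0$ and all integers $\kappa\ge1$,
\[
\bE\bigl(H(a)-2\kappa4^k\bigr)^+\le CN\bigl(e^{-a-c_0\kappa}+e^{-2a}\ln k\bigr).
\]
\end{lemma}

\begin{proof}
Fix $o$, and let $o'$ be the $j$-th marked time after $o$. This is an almost surely finite stopping time. Put
\[
\ell(\lambda)=\sum_{o<i\le o'}\ln(1+\lambda\xi_i),\qquad W=\sup_{\lambda\in J_k}e^{\ell(\lambda)}.
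\]
For $n\ge o'$ we have $Y_{o,n}\le WY_{o',n}$. So if $G_o>a$, then either $Y_{o,n}>e^a$ for some $n\le o'$, or $G_{o'}>a-\ln W$. Conditioning on the past up to $o'$, we obtain
\[
\bP(G_o>a,\ G_{o'}>a)\le e^{-2a}+e^{-a}\,\bE\min(1,W).
\]

At a marked time $|\bE_{i-1}\bar X_i|\le2^{2-k}/\delta$, so $|\xi_i|\ge\delta/2$ if $k$ is large. Hence $-\ell''\ge j\delta^2/9$ on $[0,2^{-k}]$. Let $\lambda_0=2^{-k-2}$ and $\lambda\in J_k$. Since $\ell(0)=0$, strong concavity gives
\[
\ell(\lambda_0)\ge\frac{\lambda_0}\lambda\ell(\lambda)+\frac{j\delta^2}{18}\lambda_0(\lambda-\lambda_0)\ge\min(0,\ell(\lambda))+c_0j4^{-k},
\]
where $c_0=\delta^2/288$. By optional stopping, $\bE e^{\ell(\lambda_0)}\le1$. Therefore
\begin{equation}\label{eq:pair}
\bP(G_o>a,\ G_{o'}>a)\le e^{-2a}+e^{-a-c_0j4^{-k}}.
\end{equation}

Put $\nu=\kappa4^k$ and $d=(H(a)-\nu)^+$. Among the times counted by $H(a)$, there are at least $d^2/2$ pairs $(o,o')$ such that $o'$ is the $j$-th marked time after $o$ for some $j\in[\nu,N]$. Also $(H(a)-2\nu)^+\le d^2/\nu$. By \eqref{eq:pair},
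\[
\bE(H(a)-2\nu)^+\le\frac{2N}\nu\sum_{\nu\le j\le N}\bigl(e^{-2a}+e^{-a-c_0j4^{-k}}\bigr).
\]
The lemma follows because $\nu\ge4^k$ and $N\le C4^k\ln k$.
\end{proof}

In both halves of the proof we use
\[
\Gamma=\sum_{i=1}^{2N}\gamma_i,\qquad4^k\,\bE\Gamma=2Nm_k.
\]

\subsubsection{Validity}

Let $I(\psi)<\infty$. By \eqref{eq:pk} we can choose a summable sequence $\pi_k>0$ with $\pi_k/p_{k-6}\to\infty$ and $\pi_k\le k^{-1/4}$. Put $a=\ln(1/\pi_k)\ge(\ln k)/4$, and let $E_k$ be the event that $0$ is marked and $U^k_*>e^a$. Let $H'$ be the number of $o\in\{1,\ldots,N\}$ for which $E_k$ occurs for the sequence shifted by $o$. By stationarity, $\bP(E_k)=\bE H'/N$.

By Lemma \ref{lem:trunc}, $H'\le H(a-D)$, where $D=\max(1,\lceil36\Gamma\rceil)$. If $D\ge2$, then $D\le72\Gamma$. If moreover $D>a/4$, then $H'\le N\le C4^k\Gamma$. Put $\kappa_0=\lceil2/c_0\rceil$. Distinguishing the cases $D=1$, $2\le D\le a/4$ and $D>a/4$, we obtain
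\[
H'\le H(a-1)+C4^k\Gamma+\sum_{2\le d\le a/4}\bigl(H(a-d)-2\kappa_0d4^k\bigr)^+.
\]
Take expectations and apply Lemma \ref{lem:count} with $\kappa=\kappa_0d$. For large $k$,
\[
\bP(E_k)\le e^{1-a}+Cm_k+C\sum_{2\le d\le a/4}\bigl(e^{-a-d}+e^{-2a+2d}\ln k\bigr)\le C(\pi_k+m_k).
\]
By \eqref{eq:mk} and the Borel--Cantelli lemma, $p_{k-6}U^k_*\to0$ almost surely on the event that $0$ is marked. Lemma \ref{lem:laplace}(i) gives $\Theta=-\infty$.

\subsubsection{Sharpness}

Let $I(\psi)=\infty$, $\pi_k=p_{k+7}$ and $a=\ln(1/\pi_k)$. Let $F_k$ be the event that $0$ is marked, $G_0>a$ and $\sum_{i=1}^N\gamma_i>1$. The number of shifts $o\in\{1,\ldots,N\}$ for which $F_k$ occurs is at most $H(a)$, and it is zero unless $\Gamma>1$. For every $\kappa\ge1$ it is therefore at most $2\kappa4^k\Gamma+(H(a)-2\kappa4^k)^+$.

Using \eqref{eq:mk}, choose integers $\kappa_k\to\infty$ with $\sum_k\kappa_km_k<\infty$. Stationarity and Lemma \ref{lem:count} give
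\[
\bP(F_k)\le4\kappa_km_k+C\pi_k\delta_k,\qquad\delta_k=e^{-c_0\kappa_k}+\pi_k\ln k\to0.
\]
Choose disjoint blocks of indices such that, on the $j$-th block, the $\pi_k$ add up to a number in $[1,2]$ and $\delta_k\le2^{-j}$. Their union $\Lambda$ satisfies $\sum_{k\in\Lambda}\pi_k=\infty$ and $\sum_{k\in\Lambda}\bP(F_k)<\infty$. Almost surely, only finitely many $F_k$ with $k\in\Lambda$ occur.

Suppose that $0$ is marked and $\Theta<\infty$. We show that, outside a null set, the accounts $Y^k$ then satisfy (a), (b) and (c) with the weights $\pi_k1_\Lambda(k)$. By Proposition \ref{pr:lower} this has probability zero, so $\Theta=\infty$.

For large $k\in\Lambda$, either $\pi_kY^k_*\le1$, or $G_0>a$ and hence $\sum_{i\le N}\gamma_i\le1$. In the second case $Y^k_*\le e^{36}U^k_*$ by Lemma \ref{lem:trunc}. Since $\pi_kU^k_*$ is bounded by Lemma \ref{lem:laplace}(ii), (a) holds.

For (b) and (c), put
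\[
\zeta_i(u)=X_i^21_{\{|X_i|>u\}}+\bE_{i-1}\bigl(X_i^21_{\{|X_i|>u\}}\bigr),\qquad\epsilon_k=\sup_{n\ge1}\frac1n\sum_{i=1}^n\zeta_i(2^{k-2}).
\]
Each $\zeta_i(u)$ decreases to zero as $u\to\infty$. The ergodic theorem, applied with a large fixed $u$, therefore shows that $\epsilon_k\to0$ almost surely. With $u=2^{k-2}$ we have $|X_i-\xi_i|\le\zeta_i(u)/u$ and $(X_i-\xi_i)^2\le2\zeta_i(u)$. Since $\ln(1+z)\le z-2z^2/9$ for $|z|\le1/2$, every $\lambda\in J_k$ satisfies
\begin{equation}\label{eq:last}
\sum_{i\le n}\ln(1+\lambda\xi_i)\le\lambda S_n+4\epsilon_kn4^{-k}-\frac29\lambda^2\sum_{i\le n}\xi_i^2.
\end{equation}
By Lemma \ref{lem:laplace}(ii), $S_n\le5b_nL_n$ for large $n$, and so $S_n\le Cb_nL_n$ for all $n$. For large $k$ and $n\le\sigma_k$, \eqref{eq:open} gives $n4^{-k}\le100\cdot2^{-k}b_nL_n$. Thus \eqref{eq:last} implies (c).

At $n=\sigma_k$ we have $\sum_{i\le n}\xi_i^2\sim n$ and $r=\lambda b_n\in[45,100]$. The right-hand side of \eqref{eq:last} is then at most $(5r-2r^2/9+o(1))L_n\le-L_n$. This gives (b) and completes the proof of Theorem \ref{th:stat}.\qed

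\section*{Discussion}

For martingales, the integral test needs no stronger hypothesis than the classical LIL, provided that it is applied to the right statistic. Under Kolmogorov's condition this statistic is the best log capital in hindsight, or the Cram\'er transform. The smaller bound on the increments in earlier work is the price of replacing it by its quadratic approximation. Under the Hartman--Wintner condition, self-normalization suffices and independence can be dropped.

Two questions remain. The largest constant that can replace $1/200$ in \eqref{eq:cond} is at most $4$, but we have not determined it. Also, Theorem \ref{th:stat} is a measure-theoretic statement. Miyabe and Takemura \cite{MT} asked for game-theoretic formulations of the i.i.d.\ assumption. Our proof uses little of that assumption beyond the ergodic theorem and an average over starting times, but we have not found a protocol that expresses this average.

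\end{document}
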